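\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\newcommand{\RR}{\mathfrak R}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}

\title{On the inverse problem for the Galois structure of units\\ over a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

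\begin{document}
\maketitle

\begin{abstract}
Let $K/k$ be a Galois extension of number fields and let $p$ be any prime. We prove that a split embedding problem over $K/k$ with $p$-group kernel can be solved so that the $p$-adic completion of the unit group of the solution is a prescribed Galois module, under explicit algebraic conditions on the module. The base field is fixed, and the module is realized exactly. When $p$ does not divide $[K:k]h_Kw_K$, this classifies the $p$-adic unit lattices of the tamely ramified solutions. We deduce that every finite $p$-group is the Galois group of infinitely many extensions with a local Minkowski unit, over $\Q$ and over every imaginary quadratic field. We also deduce that every finite solvable group is the Galois group, over any number field, of an extension in which the norm is surjective on units. In particular, it is the Galois group of a totally real field with a unit of norm $-1$.
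\end{abstract}

\section{Introduction}

Let $L/k$ be a Galois extension of number fields with Galois group $G$. The theorem of Dirichlet and Herbrand describes $\Q\otimes\OO_L^\times$ in terms of the infinite places, but it does not say which integral forms of this representation occur. The classical test case is that of an \textit{admissible} field $k$, that is, $\Q$ or an imaginary quadratic field, with $L/k$ unramified at infinity. One says that $L/k$ has a \textit{Minkowski unit} if the unit lattice $E_L=\OO_L^\times/\mu(L)$ is isomorphic to $\mathcal A_G=\Z[G]/(s_G)$, where $s_G=\sum_{g\in G}g$. It has a \textit{local Minkowski unit at $p$} if the two lattices become isomorphic over $\Z_p$, and a \textit{local Minkowski unit} if this holds for all $p$.

Burns \cite{Burns} found a criterion for abelian extensions and applied it to genus fields. Much less is known for non-abelian groups. Bouazzaoui and Lim \cite{BL} proved that, for odd $p$, a non-abelian $p$-rational $p$-extension of $\Q$ never has a local Minkowski unit. Lee and Lim \cite{LL} obtained positive results at $p$ for the direct product of a cyclic $p$-group and a group of order prime to $p$ (see also \cite{BLM}).

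In another direction, Kataoka and Ozaki \cite{KO} proved the following for odd $p$ and a $p$-group $G$. Every $\Z_p[G]$-lattice allowed by Dirichlet--Herbrand is, after adding a free module, the $p$-adic unit lattice of some $G$-extension. Their base field comes from Ozaki's theorem on class field towers and depends on the lattice. Their result therefore does not apply to a given field such as $\Q$.

In this paper, we study the problem over a fixed base. The paper has two parts.

\begin{center}
I. Realization of Galois modules (\S\ref{sec-prelim}--\S\ref{sec-proofA})
\end{center}

Let $K/k$ be a Galois extension of number fields with group $\Gamma$. Let $P\ne1$ be a finite $p$-group with an action of $\Gamma$, and put $G=P\rtimes\Gamma$. A \textit{solution} is a Galois extension $L/k$ containing $K$, together with an isomorphism $G_{L/k}\simeq G$ over $\Gamma$. Solutions exist by a theorem of Shafarevich \cite[\S9.6]{NSW}. We write $\U_L=\Z_p\otimes\OO_L^\times$, and $\Gamma_v$ for a decomposition group at a place $v$ of $k$.

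\begin{thmx}\label{A}
Let $p$ be any prime. Let $M$ be a finitely generated $\Z_p[G]$-module, with maximal torsion-free quotient $\overline M$. Assume that:
\begin{enumerate}
\item[(M1)] $\Q_p\oplus(\Q_p\otimes M)\simeq\bigoplus_{v\mid\infty}\Q_p[G/\Gamma_v]$;
\item[(M2)] $M^P\simeq\U_K$, and $M^P$ has a torsion-free $\Gamma$-stable complement in $M$;
\item[(M3)] $(g-1)M$ is torsion-free for every $g\in P$, and the restriction map
\[H^1(P,\overline M)\longrightarrow\prod_{g\in P}H^1(\langle g\rangle,\overline M)\]
is injective.
\end{enumerate}
Let $\Sigma$ be a finite set of places of $k$. Then there are infinitely many solutions $L$ with $\U_L\simeq M$ and $\mu(L)=\mu(K)$, such that the places above $\Sigma$ split completely in $L/K$.
\end{thmx}

We allow $p=2$, $\mu_p\subset K$ and $p\mid|\Gamma|$. Under coprimality assumptions, the conditions are also necessary.

\begin{thmx}\label{B}
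Assume that $p\nmid|\Gamma|h_Kw_K$. A $\Z_p[G]$-lattice $M$ is isomorphic to $\U_L$ for some solution $L$ that is tamely ramified over $K$ if and only if it satisfies {\rm(M1)} and {\rm(M3)}.
\end{thmx}

The proof of Theorem \ref{A} has two steps. First, for large $N$, we map $M$ to the classes in $L^\times/L^{\times p^N}$ whose valuations are all divisible by $p^N$. Such classes need not come from units, because of the class group. Second, we modify $L$, keeping these classes, until the exponent of the $p$-class group is bounded independently of $N$. Both steps rest on one existence theorem for Galois cocycles (Theorem \ref{cocycle}).

Several ideas in the proof have a history. Prescribing Frobenius elements at the ramified primes goes back to Scholz and Reichardt. Killing obstructions by passing to a quotient of a larger group is Shafarevich's shrinking process, and pairing similar primes by the pigeonhole principle is a device of Neukirch (cf. \cite[Ch. IX]{NSW}). Combinatorial arguments with R\'edei symbols and their higher analogues were developed by Smith \cite{Smith}; see also Demeio's work on the Grunwald problem \cite{Demeio}. The construction in \S\ref{sec-class} was suggested by Dehn surgery, through the analogy between primes and knots \cite{Morishita}.

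\begin{center}
II. Minkowski units and norms of units (\S\ref{sec-app})
\end{center}

Theorem \ref{A} shows that no $p$-group obstructs the existence of local Minkowski units. The negative result of \cite{BL} is thus a feature of $p$-rational fields.

\begin{thmx}\label{C}
Let $k$ be an admissible field and $p$ any prime.
\begin{enumerate}
\item[(i)] Every non-trivial finite $p$-group is the Galois group of infinitely many extensions of $k$ that are unramified at infinity and have a local Minkowski unit.
\item[(ii)] If $K/k$ is unramified at infinity and has a local Minkowski unit at $p$, then, for every $P$, so do infinitely many solutions.
\item[(iii)] Let $p$ be odd, and suppose that $G=P\rtimes\Z/2\Z$ is generated by involutions. Then there are infinitely many imaginary Galois fields $L/\Q$ with group $G$ such that $E_L$ is generated over $\Z$ by the conjugates of a single unit.
\end{enumerate}
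\end{thmx}

Since Theorem \ref{A} allows a Galois action on $P$, it can be iterated. This gives an integral refinement of Shafarevich's theorem on solvable groups.

\begin{thmx}\label{D}
Let $k$ be a number field and $G$ a non-trivial finite solvable group. Then there are infinitely many Galois extensions $L/k$ with group $G$, split at any given finite set of places, such that
\[N_{L/k}(\OO_L^\times)=\OO_k^\times.\]
In particular, $G$ is the Galois group of infinitely many totally real fields with a unit of norm $-1$. If $G$ is a $2$-group, these fields have units of all signatures.
\end{thmx}

For $G=\Z/2\Z$, the second assertion is the solvability of the negative Pell equation in infinitely many real quadratic fields. For $G=(\Z/2\Z)^t$, the last assertion was asked by Dummit and Kisilevsky \cite{DK}.

\begin{center}
\textbf{Notations}
\end{center}

For a number field $F$, we write $\G_F$ for the absolute Galois group, $\C_F$ for the $p$-class group, $h_F$ for the class number and $w_F$ for the number of roots of unity. We put ${}^\sigma x=\sigma x\sigma^{-1}$, $[x,y]=xyx^{-1}y^{-1}$ and $[n]=\{1,\dots,n\}$. The invariants and coinvariants of an automorphism $y$ of a module $V$ are $V^y$ and $V_y$. If $V$ is a finite Galois module of $p$-power order, then $V^*=\Hom(V,\mu_{p^\infty})$, and $H^1_S(V)\subset H^1(k,V)$ is the group of classes unramified outside $S$.

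\section{Duality and the Ramsey theorem}\label{sec-prelim}

In this section, we recall the two tools used in \S\ref{sec-cocycle}.

\subsection{Duality}

\begin{theo}[Poitou--Tate; cf. {\cite[Thm. 2.3.4]{MR}, \cite[\S8.6, \S9.1]{NSW}}]\label{PT}
Let $V$ be a finite $\G_k$-module of $p$-power order. Let $S$ be a finite set containing the infinite places, the $p$-adic places and the places where $V$ ramifies. Let $t_v\in H^1(k_v,V)$ for $v\in S$, and $t_v\in H^1(k_v,V)/H^1_\ur$ for $v\notin S$, be almost all zero. Then $(t_v)$ comes from $H^1(k,V)$ if and only if $\sum_v\langle t_v,\theta\rangle_v=0$ for all $\theta\in H^1_S(V^*)$.

Moreover, the group of everywhere locally trivial classes in $H^2(k,V)$ is finite, and it is zero for $V=\F_p$.
\end{theo}

Let $F/k$ be a finite Galois extension. We call a finite set $S$ \textit{large for $F$} if:
\begin{itemize}
\item it contains the infinite places, the $p$-adic places and the places ramified in $F$;
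\item the primes above $S$ generate the class group of every intermediate field;
\item every element of $G_{F/k}$ is the Frobenius element of an unramified prime above $S$.
\end{itemize}

\begin{lemm}\label{large}
Let $S$ be large for $F$, and suppose that $\G_F$ acts trivially on $V$ and on $V^*$. Then the map $H^1(k,V)\to\bigoplus_{v\notin S}H^1(k_v,V)/H^1_\ur$ is surjective.
\end{lemm}

\begin{proof}
Let $\theta\in H^1_S(V^*)$ be locally trivial at $S$. It restricts to zero over $F$, and so comes from $H^1(G_{F/k},V^*)$. It vanishes on all cyclic subgroups, hence at all places. By local duality, we can therefore complete any $(t_v)_{v\notin S}$ to a family satisfying the condition of Theorem \ref{PT}.
\end{proof}

Fix a power $q>1$ of $p$ and a generator $\zeta$ of $\mu_q$. A \textit{marked prime} is a triple $(\ell,x,y)$. Here $\ell$ is a prime of $k$ with $\mathbf N\ell\equiv1\pmod{pq}$, and $x,y$ lie in one decomposition group above $\ell$. The element $y$ lifts Frobenius, and $x$ is an inertia element that multiplies the $q$th roots of a uniformizer by $\zeta$.

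Let $V$ be killed by $q$ and unramified at $\ell$. Evaluation at $x$ and $y$ identifies $H^1(k_\ell,V)$ with $V^y\oplus V_y$. Up to a universal sign, the local pairing is
\begin{equation}\label{tame}
\langle c,\theta\rangle_\ell=\langle c(x),\theta(y)\rangle-\langle c(y),\theta(x)\rangle.
\end{equation}

\subsection{The structural Ramsey theorem}

Fix finite sets $\Lambda_1,\dots,\Lambda_b$. A \textit{labelled set} is a finite linearly ordered set in which every subset with $r\le b$ elements carries a label from $\Lambda_r$. Subsets inherit the order and the labels.

\begin{theo}[Abramson--Harrington \cite{AH}, Ne\v set\v ril--R\"odl \cite{NR}]\label{Ramsey}
For every labelled set $\mathcal A$ and every integer $r$, there is a labelled set $\mathcal B$ with the following property. For every colouring of the subsets of $\mathcal B$ with $r$ colours, there is a subset isomorphic to $\mathcal A$ within which isomorphic subsets have the same colour.
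\end{theo}

\section{Cocycles with prescribed inertia and Frobenius elements}\label{sec-cocycle}

Throughout this section, let $Q\ne1$ be a finite $p$-group of exponent dividing $q$, with a continuous action of $\G_k$. Let $F\supset K(\mu_{pq})$ be a finite Galois extension of $k$ such that $\G_F$ acts trivially on $Q$, and let $S$ be large for $F$. Put $\G_\infty=\G_{K(\mu_{p^\infty})}$. For a matrix $a$ over $\Z[\G_\infty]$, let $a^\dagger$ be its transpose with each group element inverted, and let $\bar a$ be its augmentation modulo $p$.

\subsection{Statement}

\begin{defi}
A \textit{block} is a finite ordered set $B$ with the following data.
\begin{enumerate}
\item[(i)] A partition into intervals, called \textit{cables}, whose cardinalities are divisible by $q$.
\item[(ii)] A \textit{type} $(g_i,h_i)\in Q\times\G_\infty$ for each $i\in B$, constant on cables, such that $h_i$ fixes $g_i$. We require the $\G_k$-conjugates of the $g_i$ to generate $Q$.
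\item[(iii)] Two $B\times B$ matrices $a^0,a^1$ over $\Z[\G_\infty]$, where $a^0=(a^0)^\dagger$ has zero diagonal. We require $a^0$, $a^1$ and $(a^1)^\dagger$ to kill the vector $(g_i)\in(Q^\ab)^B$.
\end{enumerate}
\end{defi}

We order $B_n=[n]\times B$ lexicographically. It inherits cables and types from $B$. Let $a$ be the $B_n\times B_n$ matrix whose blocks are $a^0$ on the diagonal, $a^1$ everywhere below it, and $(a^1)^\dagger$ everywhere above it. For $\eta\in\Hom(\G_K,\F_p)$, we write $\eta(x)$ and $\eta(y)$ for the vectors $(\eta(x_i))_i$ and $(\eta(y_i))_i$.

\begin{theo}\label{cocycle}
For some $n$, there are marked primes $(\ell_i,x_i,y_i)$, $i\in B_n$, with the following properties. The $\ell_i$ are distinct, their set $T$ is disjoint from $S$, and $y_i$ acts on $F$ as $h_i$. Moreover:
\begin{enumerate}
\item[(i)] There is a cocycle $\G_k\to Q$ that is unramified outside $S\cup T$, has trivial class at each place of $S$, and is cohomologous at $\ell_i$ to the tame cocycle $x_i\mapsto g_i$, $y_i\mapsto1$.
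\item[(ii)] If $\eta\in\Hom(\G_K,\F_p)$ is unramified outside $S\cup T$, then $\eta(y)-\bar a\,\eta(x)$ is constant on cables.
\item[(iii)] Let $\xi\in\F_p^{B_n}$ have sum zero on each cable. Then there is $\eta_\xi\in\Hom(\G_K,\F_p)$ with $\eta_\xi(x)=\xi$ and $\eta_\xi(y)=\bar a\xi$. It is unramified outside $T$, and it is locally trivial above $S$ and at the primes of $K$ above $T$ other than the marked ones.
\end{enumerate}
\end{theo}

A cocycle as in (i) is called \textit{adapted}. We construct it along the lower central series of $Q$. Let $m_0$ be the nilpotency class of $Q$.

\subsection{Plans}

For a finite set $X$ of primes, consider the maximal pro-$p$ extension of $F$ unramified outside $S\cup X$. Let $\Omega_X$ be the fixed field of the $d$th term of the Frattini series of its Galois group. The degree of $\Omega_X$ is bounded in terms of $d$ and $|X|$. The cocycles that we evaluate below take values in groups whose order is bounded in terms of $Q$ and $\Gamma$. We fix $d$ so large that they factor through $\Omega_X$ whenever they and their coefficients are unramified outside $S\cup X$.

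A \textit{plan} is a finite ordered set with a type $(g_i,h_i)$ for each index $i$, with elements $\epsilon_{ij}\in\{0,1\}$ and $a_{ij}\in\Z[\G_\infty]$ for $j<i$, and with a finite list of \textit{corrections} at each index. A correction at $i$, of length $r$ with $2\le r\le m_0$, is a formal expression
\[[z_1,[z_2,\dots,[z_{r-1},z_r]\dots]]^{\pm1}\]
in letters ${}^\sigma x_j$, where $\sigma\in\G_k$ and the indices $j<i$ are distinct. Its \textit{support} consists of $i$ and these indices.

A \textit{realization} of a plan is a family of distinct marked primes outside $S$ such that
\begin{equation}\label{frob}
y_i=h_i\cdot\prod_{j<i}\kappa_j^{\epsilon_{ij}}x_j^{a_{ij}}\cdot\prod(\text{corrections at }i)\qquad\text{on }\Omega_{\{\ell_j:\,j<i\}}.
\end{equation}
The corrections may be multiplied in any order. We write $x^{\sum n_\sigma\sigma}=\prod({}^\sigma x)^{n_\sigma}$, in a fixed order. The element $\kappa_j$ lies in the closed normal subgroup generated by inertia at $\ell_j$ and satisfies $y_j=h_j\kappa_j$ on $\Omega_{\{\ell_j\}}$. It exists because $y_j=h_j$ on $\Omega_\emptyset$.

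By the Chebotarev density theorem, every plan has a realization. A realization restricts to a realization of each subset, equipped with the corrections supported in that subset. Indeed, the deleted letters act trivially on the smaller fields.

We regard $B_n$ as a plan without corrections, with $\epsilon_{ij}=1$ exactly when $i$ and $j$ lie in the same cable. A \textit{cluster} $C$ is a plan obtained from some $B_n$ by adding corrections. For a finite ordered set $I$, we regard $I\times C$ as the plan $B_{n|I|}$ with the corrections of $C$ in each copy. An \textit{$m$-family on $C$ over $I$} is obtained from $I\times C$ by adding corrections of length at least $m+1$, each with at most one element of its support in any copy.

Let $Q_I^{(m)}$ be the largest quotient of class at most $m$ of the free product of copies of $Q$ indexed by $I$. It is a finite $p$-group. For $u=(s,i)\in I\times C$, we regard $g_u$ as an element of the factor $s$.

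\begin{defi}
A cluster $C$ is \textit{$m$-good} if every $m$-family on $C$, over any $I$, has a realization that satisfies (ii) and (iii) and carries an adapted cocycle with values in $Q_I^{(m)}$.
\end{defi}

Theorem \ref{cocycle} follows from the existence of an $m_0$-good cluster, by taking $|I|=1$. Properties (ii) and (iii) pass to subsets of $I$. So do adapted cocycles, by projection.

\subsection{The abelian case}

\begin{lemm}
The cluster $B$ is $1$-good.
\end{lemm}

\begin{proof}
Put $A=Q^\ab\oplus\F_p[\Gamma]$ and $\hat g_i=(g_i,1)$. In a realization of any plan with the types of $B$, colour the index $i$ by the image of $H^1_{S\cup\{\ell_i\}}(A\oplus A^*)$ under the following maps taken together: evaluation at $x_i$, evaluation at $y_i$ and at the finitely many $h_j$ (in the coinvariants), and localization at $S$. The number of colours does not depend on the plan.

A plan is a labelled set. By Theorem \ref{Ramsey}, a given $1$-family therefore has a realization in which the colour of an index depends only on its type. By Lemma \ref{large}, we can choose $\chi_i\in H^1_{S\cup\{\ell_i\}}(A)$ with $\chi_i(x_i)=\hat g_i$. We do this so that all the above values of $\chi_i$ depend only on the type of $i$.

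We claim that
\begin{equation}\label{link}
\chi_i(y_u)-a_{ui}\hat g_i\in A_{h_u}\quad\text{depends only on the cables of $u$ and $i$.}
\end{equation}
Let $u>i$. By \eqref{frob}, this element is $\chi_i(y_i)$ if the two cables coincide, and $\chi_i(h_u)$ otherwise. Now let $u\le i$ and $\theta\in H^1_{S\cup\{\ell_u\}}(A^*)$. Reciprocity and \eqref{tame} give
\[\langle\chi_i(y_u),\theta(x_u)\rangle=\langle\hat g_i,\theta(y_i)\rangle+\sum_{v\in S}\langle\chi_i,\theta\rangle_v.\]
This determines $\chi_i(y_u)$, since $\theta(x_u)$ takes every value in $(A^*)^{h_u}$. For $u<i$, the first term on the right equals
\[\langle\hat g_i,\theta(h_i\kappa_u^{\epsilon_{iu}})\rangle+\langle a_{ui}\hat g_i,\theta(x_u)\rangle.\]
If the cables coincide, comparison with the case $i=u$ shows that the element in \eqref{link} is $\chi_u(y_u)$. Otherwise it is determined by the type of $i$ and the colour of $u$. This proves the claim.

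Sum the $Q^\ab$-components of the $\chi_i$ over one copy of $B$. The cables have cardinality divisible by $q$, and each block of $a$ kills $(g_i)$. Hence the sum is trivial at $S$ and vanishes at every $y_u$. These sums form an adapted cocycle in $Q_I^{(1)}=(Q^\ab)^I$.

By Shapiro's lemma, the $\F_p[\Gamma]$-component of $\chi_i$ is a character $\eta_i$ of $\G_K$. By \eqref{link}, the character $\sum\xi_i\eta_i$ satisfies (iii). Finally, every $\eta$ as in (ii) is a linear combination of conjugates of the $\eta_i$ and of a character $\eta_0$ unramified outside $S$. Since $\eta_0(y_u)=\eta_0(h_u)$, property (ii) also follows from \eqref{link}.
\end{proof}

\subsection{The errors of a lift}

Let $2\le m\le m_0$, and suppose that $C$ is $(m-1)$-good. The kernel $Z$ of $Q_I^{(m)}\to Q_I^{(m-1)}$ is central and killed by $q$. The commuting projections that delete one factor give a decomposition
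\[Z=\bigoplus_{J\subset I,\ 1\le|J|\le m}Z(J).\]
Here $Z(J)$ is generated by the commutators of length $m$ that involve exactly the factors in $J$. We use the order to identify the $Z(J)$ for sets $J$ of the same cardinality. We write $z(J)$ for the components of an element or cohomology class $z$.

Call a cocycle in $Q_I^{(m)}$ \textit{almost adapted} if it is unramified outside $S\cup T$ and is locally of the following form:
\begin{itemize}
\item at $v\in S$, it comes from a class $f_v\in H^1(k_v,Z)$;
\item at $\ell_u$, it is cohomologous to $x_u\mapsto g_u$, $y_u\mapsto e_u$, with $e_u\in Z$.
\end{itemize}
We fix such \textit{errors} $f_v$ and $e_u$, and we regard $e_u$ in $Z_{h_u}$. If they all vanish, the cocycle is adapted.

Fix a power $n\ge2m+2$ of $p$ with $q\mid\binom nr$ for $1\le r\le m+1$. If $I=I'\times[n]$, the \textit{folding} map $Q_I^{(m)}\to Q_{I'}^{(m)}$ identifies the factors in each interval $\{s\}\times[n]$. We shall use the following observation:
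\begin{equation}\label{fold}
\text{if $z(J)$ depends only on $|J|$, then folding kills $z$.}
\end{equation}
Indeed, the image of $z(J)$ then depends only on the numbers $r_s$ of elements of $J$ in the intervals, and $\prod_s\binom n{r_s}$ is divisible by $q$.

\begin{lemm}\label{lift}
Put $C'=[n]\times C$. Every $(m-1)$-family on $C'$ has a realization that satisfies {\rm(ii)} and {\rm(iii)} and carries an almost adapted cocycle.
\end{lemm}

\begin{proof}
Such a family is also an $(m-1)$-family $\mathcal A$ on $C$. Regard it as a labelled set whose elements are the copies of $C$. The label of a subset lists the added corrections whose support meets exactly these copies. Subsets with at most $m$ elements have empty labels.

Take $\mathcal B$ from Theorem \ref{Ramsey}, and realize it with an adapted cocycle modulo $Z$. This cocycle lifts everywhere locally. Hence the obstruction $o\in H^2(k,Z)$ to lifting it is locally trivial, and the components $o(J)$ lie in finite sets independent of $\mathcal B$. Colour $J$ by $o(J)$ and pass to a homogeneous copy of $\mathcal A$. By \eqref{fold}, the folded cocycle lifts. By Lemma \ref{large}, we can multiply a lift by a central cocycle so that it has the required values on the inertia groups outside $S$.
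\end{proof}

We next compute how corrections affect the errors. Let $\omega$ be an added correction of length $m$ at an index $j$, and let $E\subset I$ be the set of copies that meet its support. A bar will mean that each letter ${}^\sigma x_i$ is replaced by ${}^\sigma g_i$. For $u$ in a copy $s\in E$, define $\lambda_u(\omega)\in Z(E\setminus\{s\})$ as follows. It is zero if $u$ is not in the support, and $\lambda_j(\omega)=\bar\omega$. If
\[\omega=[z_1,\dots,[z_r,[{}^\sigma x_u,z]]\dots],\]
where $z$ is the inner letter or commutator, put
\begin{equation}\label{lambda}
\lambda_u(\omega)=(-1)^r\chi(\sigma)\cdot{}^{\sigma^{-1}}[\bar z,[\bar z_r,\dots,[\bar z_1,g_j]\dots]].
\end{equation}
Here $\chi$ is the cyclotomic character. If ${}^\sigma x_u$ is the last letter of $\omega$, then $z$ and $\bar z$ are omitted. We also put $\lambda_u(\omega^{-1})=-\lambda_u(\omega)$. These elements do not depend on a realization.

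\begin{lemm}\label{errors}
Every $(m-1)$-family on $C'$ has a realization as in Lemma \ref{lift} such that $f_v(J)$ depends only on $|J|$ and, for $u=(s,i)$,
\[e_u(J)=\mathbf t(s,i,J)+\sum_\omega\lambda_u(\omega).\]
Here $\mathbf t(s,i,J)$ depends only on $i$ and on the order type of the pair $(s,J)$. The sum runs over the added corrections of length $m$ whose support meets exactly the copies in $J\cup\{s\}$.
\end{lemm}

\begin{proof}
Consider any $(m-1)$-family over a set $I$. Append a last copy $*$ that meets no added correction, and apply Lemma \ref{lift}. By Theorem \ref{Ramsey}, it suffices to colour the subsets of $I$ with at most $m$ elements, using boundedly many colours, so that two conditions hold. The class $f_v(J)$ must be determined by the colour of $J$. The difference $e_u(J)-\sum\lambda_u(\omega)$ must be determined by $i$, the order type, and the colours of the subsets of $J\cup\{s\}$.

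We begin by including in the colour of $X$ the classes $f_v(X)$, and the errors $e_u(J)$ for $J\subset X$ and $u$ in the copies $X\cup\{*\}$. It remains to treat the case $|J|=m$ and $s\notin J$.

Put $t=\max J$ and $J'=J\setminus\{t\}$. Let $\mathcal T$ be the tensor algebra over $\Z/q\Z$ of $\bigoplus_{J}Q^\ab$, modulo the monomials with a repeated index. Sending an element $g$ of a factor in $J$ to $1+g$, and the other factors to $1$, defines an equivariant map $Q_I^{(m)}\to\mathcal T^\times$. It kills the components of $Z$ other than $Z(J)$. It identifies $Z(J)$ with a $\G_k$-direct summand of the degree $m$ part of $\mathcal T$. Indeed, by the Jacobi identity, $Z(J)$ is spanned by iterated commutators whose last entry is in the factor $t$, and the monomials ending in $t$ give a retraction.

Let $V$ be the square-zero ideal generated by the summand $t$. The image of our cocycle is $(1+c_J)\bar c$, where $c_J$ has values in $V$ and $\bar c$ involves only the factors in $J'$. We twist the action on $V$ by conjugation by $\bar c$. Then $c_J$ is a cocycle, and the Galois module $V$ depends only on $J'$.

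At an index $u$ outside the copies $J$, a local trivialization of $\bar c$ identifies $V$ with the untwisted module and is the identity in degree $m$. Hence $Z(J)_{h_u}$ injects into $H^1_\ur(k_{\ell_u},V)$, and the local class of $c_J$ is the image of $e_u(J)$.

For any copy $r$, equation \eqref{frob} gives
\begin{equation}\label{compare}
y_{(r,j)}=y_{(*,j)}\prod(\text{added corrections at }(r,j))
\end{equation}
on the field $\Omega$ attached to the copies before $r$.

\smallskip\noindent\textit{The case $s>t$.} A correction with a letter outside $J$ has trivial image in $\mathcal T^\times$. By \eqref{compare}, we obtain $e_{(s,i)}(J)=e_{(*,i)}(J)+\sum\lambda_{(s,i)}(\omega)$, as required.

\smallskip\noindent\textit{The case $s<t$.} Put $v_j=c_J(x_{(t,j)})$. It is congruent to $g_{(t,j)}$ modulo terms of degree at least $2$. It is fixed by $y_{(t,j)}$, and this element acts on $V$ as $y_{(*,j)}$ does, because every added correction has a letter outside $J'$.

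Let $\theta\in H^1(k,V^*)$ be unramified outside $S$ and the copies before $t$, and let $\omega$ be an added correction at $(t,j)$. Letters outside $J'$ act trivially on $V^*$. If $\omega$ has two of them, then $\theta(\omega)=0$. Otherwise $\omega$ has length $m$ and exactly one such letter ${}^\sigma x_u$. In the notation of \eqref{lambda}, we then have
\[\theta(\omega)=(z_1-1)\cdots(z_r-1)(1-z)\,\sigma\theta(x_u).\]
The adjoint operator raises the degree by $m-1$, so it only sees the leading term of $v_j$. This gives $\langle v_j,\theta(\omega)\rangle=\langle\lambda_u(\omega),\theta(x_u)\rangle$. By \eqref{compare}, it follows that
\[\sum_j\langle v_j,\theta(y_{(t,j)})-\theta(y_{(*,j)})\rangle=\sum_u\langle\lambda_u,\theta(x_u)\rangle.\]
Here $u$ runs over the indices before the copy $t$ and outside the copies $J'$, and $\lambda_u$ is the sum in the statement of the lemma.

By Theorem \ref{PT} and \eqref{tame}, there is a class $c'\in H^1(k,V)$ with the following properties. It has the unramified local class $\lambda_u$ at each such $u$. It takes the values $v_j$ at $x_{(t,j)}$ and $-v_j$ at $x_{(*,j)}$. It is locally trivial at $S$ and at the copies $J'$, and it is unramified elsewhere.

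Thus $c_J-c'$ lies in the group $\mathcal H(J')$ of classes unramified outside $S$ and the copies $J'\cup\{*\}$. Its local class at $u$ is $e_u(J)-\lambda_u$. The groups $\mathcal H(J')$ have bounded order, and we number their elements. We add the following data to the colour of each set $X$ with $m$ elements:
\begin{itemize}
\item the number of the class $c_X-c'$ constructed for $J=X$;
\item for each $s\in X$, each $u$ in the copy $s$ and each numbered class in $\mathcal H(X\setminus\{s\})$, the element of $Z([m])_{h_u}$ that represents its local class at $u$, if there is one.
\end{itemize}
Then the colours of $J$ and of $J'\cup\{s\}$ determine $e_u(J)-\lambda_u$.
\end{proof}

\subsection{Cancelling the errors}

\begin{proof}[Proof of Theorem \ref{cocycle}]
We must construct an $m$-good cluster. There are finitely many possible tables $\mathbf t$ in Lemma \ref{errors}. For each of them, we define a cluster $C_{\mathbf t}$ by adding corrections of length $m$ to $[n]\times C'$.

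First consider the effect of folding on $\sum_J\mathbf t(s,i,J)$. As in \eqref{fold}, the sets $J$ that meet an interval not containing $s$ contribute zero. The others contribute an element
\[\varepsilon_{s,i}\in(\gamma_mQ/\gamma_{m+1}Q)_{h_i}\]
of the factor containing $s$, where $\gamma_\bullet$ is the lower central series. It depends only on $\mathbf t$, $i$ and the position $s\in[n]$. Moreover, we have $\sum_s\varepsilon_{s,i}=0$, since each order type of pairs $(s,J)$ occurs $\binom n{|J\cup\{s\}|}$ times.

It is therefore enough to find corrections that add a given element $z$ to the folded error at $(s,i)$, add $-z$ at $(s+1,i)$, and change nothing else. By additivity, we may assume that $z$ is a unit multiple of an iterated commutator of $m$ conjugates of the $g_j$. Since $n\ge2m+2$, there is a set $J\subset[n]$ of $m$ copies lying entirely before $s$ or entirely after $s+1$.

In the first case, choose a commutator $\omega$ with one letter from each copy in $J$, such that $\bar\omega$ folds to the given commutator. Add $\omega$ at $(s,i)$ and $\omega^{-1}$ at $(s+1,i)$.

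In the second case, \eqref{lambda} provides an index $j$ in the copy $\max J$ and a correction $\omega$ at $j$, with last letter ${}^\sigma x_{(s,i)}$ and the other letters in $J$, such that $\lambda_{(s,i)}(\omega)$ folds to a unit multiple of the given commutator. Add $\omega$ at $j$. Also add at $j$ the inverse of the correction obtained by replacing $(s,i)$ with $(s+1,i)$.

In both cases, the two corrections have opposite folded effects at the indices in $J$, and they have the required effects at $(s,i)$ and $(s+1,i)$. We define $C_{\mathbf t}$ by adding enough such pairs to cancel all the $\varepsilon_{s,i}$.

Suppose that no $C_{\mathbf t}$ is $m$-good. For each $\mathbf t$, choose an $m$-family $\mathcal A_{\mathbf t}$ on $C_{\mathbf t}$ that has no realization of the required kind. Their concatenation is an $(m-1)$-family on $C'$. Realize it by Lemma \ref{errors}, and let $\mathbf t$ be the table that occurs. Restrict to $\mathcal A_{\mathbf t}$ and fold. The errors $f_v$ vanish by \eqref{fold}, and the errors $e_u$ vanish by the construction of $C_{\mathbf t}$. This contradicts the choice of $\mathcal A_{\mathbf t}$.
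\end{proof}

\section{Approximate solutions}\label{sec-approx}

From now until the end of \S\ref{sec-proofA}, let $M$ satisfy (M1)--(M3). Its torsion subgroup is $\mu_{p^\infty}(K)$, whose order we denote by $w$. We enlarge $\Sigma$ to contain the infinite places. There are only finitely many fields $K(\zeta')\neq K$ of degree at most $|P|$ over $K$, with $\zeta'$ a root of unity. For each of them, we add to $\Sigma$ a place above which it does not split completely over $K$.

\begin{defi}
An \textit{approximate solution of level $N$} is a solution $L$ with a $G$-homomorphism $\iota:M\to L^\times/L^{\times p^N}$ such that:
\begin{enumerate}
\item[(i)] the decomposition groups above $\Sigma$ are conjugate to subgroups of $\Gamma$;
\item[(ii)] every cyclic subgroup of $P$ is an inertia group of $L/k$ at a prime not above $p$;
\item[(iii)] all valuations of all elements of $\iota(M)$ are divisible by $p^N$;
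\item[(iv)] the induced map $M/pM\to L^\times/L^{\times p}$ is injective.
\end{enumerate}
\end{defi}

By (i), the places above $\Sigma$ split completely in $L/K$, and $\mu(L)=\mu(K)$. By (i) and (M1), we have $\Q_p\otimes\U_L\simeq\Q_p\otimes M$.

\begin{prop}\label{approx}
Approximate solutions exist for every $N\ge1$.
\end{prop}

\begin{proof}
Let $\rho:M\to M^P=\U_K$ be the $\Gamma$-equivariant projection given by (M2). Put
\[\widetilde M=\{(m,z)\in M\times(\Z_p\otimes\bar k^\times):\rho(m)=z^{p^N}\}.\]
This is a $\G_k$-module and an extension of $M$ by $\mu_{p^N}$. Its torsion subgroup is $\tilde\mu=\mu_{wp^N}$. Let $Q$ be the group of pairs $(\alpha,g)$, where $g\in P$ and $\alpha$ is a $\Z_p$-linear automorphism of $\widetilde M$ that lifts $g$ and fixes $\tilde\mu$ pointwise. The kernel of $Q\to P$ is $W=\Hom(\overline M,\mu_{p^N})$, and $\G_k$ acts on $Q$ by conjugation.

Every $g\in P$ has a lift $\tilde g\in Q$ of the same order. Indeed, by (M3) there is a $g$-invariant map $\phi:M\to\mu_{p^\infty}$ that is the identity on torsion. Since $\overline M$ is free over $\Z_p$, the extension $\widetilde M$ is isomorphic, compatibly with $\tilde\mu$, to $\{(m,z)\in M\times\mu_{p^\infty}:\phi(m)=z^{p^N}\}$. On the latter module, $g$ acts through the first coordinate. If $v\in W$ kills $\overline M{}^g$, then $v\tilde g$ also has the same order as $g$.

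Apply Theorem \ref{cocycle} with $a=0$ and with one cable of type $(v\tilde g,1)$ for each such pair $(v,g)$, to the subgroup of $Q$ generated by the conjugates of these elements. We take $S\supset\Sigma$ so large that $\U_K/p\U_K$ injects into the product of the groups $K_v^\times/K_v^{\times p}$ above $S$. Twisting by the resulting cocycle gives a new action of $\G_k$ on $\widetilde M$ and a homomorphism $\G_k\to G$. The image of $\G_K$ meets every conjugacy class of $P$, so this homomorphism is surjective. It defines a solution $L$ satisfying (i) and (ii). Let $\iota:M\to H^1(L,\mu_{p^N})$ be the connecting map.

Above $S$, the new action is locally isomorphic to the old one, so each $\iota(m)$ is locally the class of a unit. At the other primes, the inertia groups of $L$ act trivially on $\widetilde M$, by our choice of orders. This proves (iii).

Suppose that (iv) fails. Then the kernel contains a non-zero $P$-invariant class $m\in M/pM$. The subgroup $W_m=\{v\in W:v(m)\in\mu_{p^{N-1}}\}$ is normal in $Q$, and $W/W_m$ is central in $Q/W_m$. The image of $\G_{K(\tilde\mu)}$ in $Q$ surjects onto $P$ and meets $W$ inside $W_m$. Its image in $Q/W_m$ is therefore a complement to a central subgroup, and hence is normal. It contains conjugates of $\tilde g$ and of $v\tilde g$, so it contains both elements.

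It follows that $v\in W_m$ whenever $v$ kills $\overline M{}^g$. Hence $m\in p\overline M+\overline M{}^g$ for every $g$. The cocycle $g\mapsto(gm-m)/p$ in $\overline M$ is thus trivial on cyclic subgroups, and so it is trivial by (M3). Since $M/M^P$ is torsion-free, we may represent $m$ by an element of $M^P=\U_K$. But then $\iota(m)$ agrees with $m$ locally above $S$. This contradicts the choice of $S$.
\end{proof}

\section{Bounding the exponent of the class group}\label{sec-class}

Choose a chain $P=P_0\supset P_1\supset\dots\supset1$ of normal subgroups of $G$ whose quotients are chief factors. Then $P_j/P_{j+1}$ is elementary abelian and is centralized by $P$. In this section, we prove the following proposition.

\begin{prop}\label{exponent}
For each $j$, there is a constant $c_j$ with the following property. If $p^N>c_j$ and $L$ is an approximate solution of level $N$, then there is an approximate solution $L'$ of level $N$ with
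\[\exp\C_{L'^{P_{j+1}}}\le c_j\cdot\exp\C_{L^{P_j}}.\]
\end{prop}

The point is that $c_j$ depends neither on $N$ nor on $L$.

\subsection{Idempotents}

Put $R=\Z_p[G]$ and $\mathfrak J=\ker(R\to\F_p[\Gamma])$, and fix $g\in P_j\setminus P_{j+1}$. For each subgroup $P'$ of index $p$ in $P_j$ that contains $P_{j+1}$, put $\epsilon_{P'}=s_{P'}/|P'|-s_{P_j}/|P_j|$. These are orthogonal idempotents, central in $\Q_p[P]$ and permuted by $G$. Hence they lie, together with $R$, in a maximal order $\MM$ of $\Q_p[G]$.

Below, $V$ runs over the simple $\Q_p[G]$-modules on which $P_{j+1}$ acts trivially and $P_j$ does not. The corresponding factor of $\MM$ is the endomorphism ring of a lattice $\Lambda\subset V$ over the maximal order of a division algebra \cite[\S17]{Reiner}. The conjugates of $g$ generate $P_j/P_{j+1}$. We can therefore choose $P'=P_V$ with $g\notin P_V$ and $\epsilon_V\Lambda\ne0$, where $\epsilon_V=\epsilon_{P_V}$.

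Since $P$ is a $p$-group, $\epsilon_V\Lambda$ contains a primitive vector that is fixed by $P$ modulo the maximal ideal. Extend it to a basis compatible with $\Lambda=\epsilon_V\Lambda\oplus(1-\epsilon_V)\Lambda$. Let $e_V\in\MM$ be the projection onto this vector. Then $\OO_V=e_V\MM e_V$ is a possibly non-commutative discrete valuation ring, and
\begin{equation}\label{idem}
e_V=\epsilon_Ve_V\epsilon_V,\qquad e_V\mathfrak Je_V\subset\mathrm{rad}\,\OO_V.
\end{equation}
The element $\nu_V=(1-g)s_{P_V}$ is central in $\Z_p[P]$. It is invertible in $\epsilon_V\Q_p[P]$, as are $\epsilon_V(1-g^{\pm1})$.

Fix a power $c>1$ of $p$ such that $c\MM\subset R$ and such that $c$ times each of these inverses lies in $R$. We also require $c\in w|G|\Z_p$, and that $c$ be large enough for Lemma \ref{Kummer} below. None of these conditions involves $N$ or the particular field $L$.

\subsection{The large elementary divisors}

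Let $(L,\iota)$ be an approximate solution of level $N$. Choose a prime $\ell_0\nmid p$ with inertia group $\langle g\rangle$, and an inertia element $h\in\G_k$ above $\ell_0$ that maps to $g$. Choose a finite set $S_0\not\ni\ell_0$ of primes such that the primes above it generate the class groups of all fields between $k$ and $L$. Put $U=\Z_p\otimes\OO_{L,S_0}^\times$, and let $D$ be the free $\Z_p$-module on the primes of $L$ above $S_0$. Then $\C_L=D/\dv U$, and $\iota$ takes values in $U/p^NU$.

Let $\overline U$ be $U$ modulo torsion. By lifting $w\iota$ linearly and averaging over $G$, we obtain an $R$-linear map $\tilde\iota:M\to\overline U$ congruent to $c\iota$ modulo $p^N$. We have $\Q_p\otimes U\simeq\Q_p\otimes(M\oplus D)$. Hence, for each $V$, there is a decomposition of free $\OO_V$-modules
\[e_V\MM\overline U=U_0\oplus U_1,\qquad U_0\supset e_V\MM\tilde\iota(M),\qquad\mathrm{rank}\,U_1=\mathrm{rank}\,e_V\MM D.\]
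By the elementary divisor theorem, there are bases $(\alpha_r)$ of $U_1$ and $(d_r)$ of $e_V\MM D$ with
\[\dv\alpha_r=\lambda_rd_r,\qquad\lambda_r\in\OO_V.\]
We use disjoint index sets for different $V$, and write $e_r=e_V$. By Morita equivalence, the coordinates on $U_1$ extend to $\MM$-linear maps $w_r:\MM\overline U\to\MM e_r$ with
\[w_r(\tilde\iota(M))=0,\qquad w_r(\alpha_{r'})=\delta_{rr'}e_r.\]
Note that $c^2w_r(\iota(M))=0$ in $R/p^NR$.

We call $r$ \textit{degenerate} if $\lambda_r\in c^9\OO_V$. If no index is degenerate, we take $L'=L$, and the argument in the last two paragraphs of \S\ref{sec-end} applies directly. We therefore assume that degenerate indices exist.

Choose a finite set $S_1$ containing $\Sigma$, $S_0$ and the places ramified in $L/k$, such that $S_1\setminus\{\ell_0\}$ is large for $K(\mu_p)$. Let $L_1$ be the maximal elementary abelian $p$-extension of $L$ unramified outside $S_1$. Let $H_L$ be the Hilbert $p$-class field, and put
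\[L_2=L(\mu_{p^N},U^{1/p^N}),\qquad\Omega=L_1H_LL_2.\]
We identify $\mu_{p^N}$ with $\Z/p^N\Z$, compatibly with the root of unity used for marked primes.

\begin{lemm}\label{Kummer}
Suppose that $c$ is large in terms of $[L:\Q]$.
\begin{enumerate}
\item[(i)] Every element of $c\,\C_L$ is the Artin symbol of some $\tau\in\G_{L(\mu_{p^\infty})}$ that fixes $L_1L_2$.
\item[(ii)] For every $f\in\Hom(U,\Z_p)$, there is $\tau^*\in\G_{L(\mu_{p^\infty})}$ that fixes $L_1H_L$ and has Kummer character $cf$ on $U$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $L_\infty=L(\mu_{p^\infty})$. The cyclotomic character of an inertia group of $L$ above $p$ has image of index at most $[L:\Q]$. Hence $[H_L\cap L_\infty:L]\le[L:\Q]$, and some $\sigma\in\G_L$ has cyclotomic character $1+c_0$, where $c_0$ is a bounded power of $p$.

Let $X\subset\Hom(U,\Z_p(1))$ be the Galois group of $L_\infty(U^{1/p^\infty})/L_\infty$. As $\sigma$ acts on $X$ by $1+c_0$, the image of $X$ in any abelian Galois group over $L$ is killed by $c_0$. Thus $H_L\cap L_\infty(U^{1/p^\infty})$ has bounded exponent over $L$. This gives (i), after taking a $p$th power in order to fix $L_1$.

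By Kummer theory, $\Hom(U,\Z_p(1))/X$ is dual to a subgroup of $H^1(G_{L_\infty/L},\mu_{p^\infty})$, which is killed by $c_0$. Choose $\tau_0$ with character $c_0f$. Then $[\sigma,\tau_0]$ has character $c_0^2f$ and fixes every abelian extension of $L$. This gives (ii).
\end{proof}

For each degenerate $r$, choose $\tau_r$ and $\tau_r^*$ as in the lemma so that the commutators $b_r=[\tau_r,h]$ and $b_r^*=[\tau_r^*,h]$ have the following properties:
\begin{itemize}
\item the Artin symbol of $b_r$ is the class of $c^3d_r$;
\item the Kummer character of $b_r^*$ sends $\alpha\in U$ to the coefficient of $1$ in $c^3w_r(\alpha)\in R$.
\end{itemize}
Explicitly, $\tau_r$ has symbol $c^3(1-g)^{-1}d_r$, and $\tau_r^*$ corresponds to $c^3w_r(\cdot)(1-g^{-1})^{-1}$. The inverses are taken in $\epsilon_V\Q_p[P]$.

\subsection{The modified field}

Let $\varphi:\G_k\to G_{\Omega/k}$ be the natural map, and let $Q$ be the normal closure of $\varphi(h)$. It fixes $K(\mu_{p^N})$, so it is a $p$-group. The group $\G_k$ acts on it by conjugation through $\varphi$.

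We define a block with three cables $T_r,A_r,A_r^*$ for each degenerate $r$. Their types are
\[(\varphi(h),h),\qquad(\varphi(b_r),1),\qquad(\varphi(b_r^*),1).\]
We take $q>p^N$. Number $T_r$ by $0,1,2,\dots$, and let $o$ and $o^*$ be the first indices of $A_r$ and $A_r^*$. In $\Z^{T_r}$, put
\[u=\mathbf e_1+\dots+\mathbf e_p-p\,\mathbf e_0,\qquad u^*=\mathbf e_1-\mathbf e_0.\]
Both vectors have sum zero, and modulo $p$ we have $u\cdot u=0$ and $u\cdot u^*=1$. For $i,i'\in T_r$, set
\begin{gather*}
a^0_{i0}=u_i(\tau_r-1)+u_i^*(\tau_r^*-1)\quad(i\ne0),\\
a^0_{io}=-u_i,\qquad a^0_{io^*}=-u_i^*,\qquad a^1_{ii'}=-u_iu^*_{i'}.
\end{gather*}
We complete $a^0$ by the rule $a^0=(a^0)^\dagger$ and set all other entries equal to zero. In $Q^\ab$, we have $(\tau_r^{\pm1}-1)\varphi(h)=\pm\varphi(b_r)$, because $\varphi(\tau_r)$ commutes with $\varphi(b_r)$. The same holds for $\tau_r^*$. Hence these data form a block.

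Apply Theorem \ref{cocycle} with $F\supset\Omega$ and $S\supset S_1$. Multiplying $\varphi$ by the cocycle gives a homomorphism $\varphi':\G_k\to G_{\Omega/k}$. On each decomposition group above $S$, it is conjugate to $\varphi$ by an element of $Q$. Its image meets every conjugacy class, so it is surjective.

Let $L'$ be the solution defined by $\varphi'$. We have $L'^{P_j}=L^{P_j}$. The local conjugacies identify the primes of $L$ and $L'$ above $S$ equivariantly. In particular, we obtain an $R$-linear map $D\to\C_{L'}$.

We call the new primes \textit{main} if they belong to a copy of some $T_r$, and \textit{auxiliary} otherwise. Conjugate each pair $(x_i,y_i)$ by an element of $\G_{K(\mu_{p^N})}$ so that $\varphi'(x_i)=g_i$ and $\varphi'(y_i)=\varphi(h_i)$. This does not affect Theorem \ref{cocycle} (ii) and (iii). The auxiliary primes split completely in $L'$. Let $\RR_r$ be the sum of the marked primes of $L'$ in all the copies of $A_r^*$.

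\begin{lemm}\label{transport}
There is an $R$-linear map $U\to L'^\times/L'^{\times p^N}$, $\alpha\mapsto\alpha'$, that is injective modulo $p$ and satisfies
\begin{equation}\label{divisor}
\dv\alpha'\equiv\dv\alpha+\sum_{r\ \mathrm{degenerate}}c^3w_r(\alpha)\RR_r\pmod{p^N}.
\end{equation}
In particular, $L'$ is an approximate solution of level $N$.
\end{lemm}

\begin{proof}
The Kummer cocycle of $\alpha$ factors through $G_{\Omega/L}$, and we pull it back by $\varphi'$. Inflation is injective on $H^1$, which gives the injectivity modulo $p$.

Above $S$, the local classes are unchanged. At a main prime, the decomposition group of $L'$ maps into an inertia group of $\Omega/L$ above $\ell_0$, on which the cocycle vanishes. At a marked auxiliary prime, the valuation of $\alpha'$ is the value of the cocycle at $b_r$ or $b_r^*$. Equivariance now gives \eqref{divisor}. The last claim follows because $c^3w_r$ kills $\iota(M)$ modulo $p^N$.
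\end{proof}

\subsection{The classes of the auxiliary primes}

We first record two properties of the matrix $\bar a$. Let $\xi$ be a vector supported on the main indices, and let $\xi_t$ be its part in the $t$th copy of a fixed cable $T_r$. Then
\[(\bar a\xi)_t=-\sum_{s<t}(u^*\cdot\xi_s)\,u-\sum_{s>t}(u\cdot\xi_s)\,u^*.\]
Suppose that $\xi_t=(\bar a\xi)_t$ for all $t$. Taking the product with $u$, we get $u\cdot\xi_t=0$ by descending induction. We then get $\xi_t=0$ by ascending induction. Thus $1-\bar a$ is invertible on the main indices. Also, $\bar a\xi=0$ if $\xi$ is constant on cables. Consequently:
\begin{equation}\label{const}
\text{if $(1-\bar a)\xi$ is constant on the main cables, then so is $\xi$.}
\end{equation}

Next, apply Theorem \ref{cocycle} (iii) to the vector that is $1$ on all copies of $A_r$, is $-u$ on the first copy of $T_r$, and is zero elsewhere. A direct computation shows that the resulting character $\eta_r$ satisfies
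\begin{equation}\label{eta}
\eta_r(x_i)=\eta_r(y_i)\ \text{ for main $i$},\qquad\sum_{i\text{ in a copy of }A^*_{r'}}\eta_r(y_i)=\delta_{rr'}.
\end{equation}

Fix $V$. We call $\sigma\in\G_k$ \textit{active} if ${}^\sigma g\notin P_V$. This depends only on the image of $\sigma$ in $\Gamma$.

\begin{lemm}\label{generation}
Let $\delta$ be a $P$-equivariant homomorphism from $\G_{L'^{P_V}}$ to a finite $\Z_p[P]$-module. Suppose that $\delta$ is unramified outside the main primes, including at infinity, and is locally trivial above $S_0$. Suppose also that, for every main $i$,
\[\delta({}^\sigma(x_iy_i^{-1}))=0\ \text{ for active $\sigma$},\qquad\delta({}^\sigma x_i)=0\ \text{ for inactive $\sigma$}.\]
Then $\delta=0$.
\end{lemm}

\begin{proof}
Otherwise, after passing to a quotient of its image, $\delta$ is a $P$-invariant surjection onto $\F_p$. It defines a surjection $\psi':\G_K\to\widetilde P$ onto a central extension of $P/P_V$ by $\F_p$.

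Since $\varphi$ and $\varphi'$ are conjugate above $S$, the map $\G_K\to P/P_V$ given by $\varphi$ lifts to $\widetilde P$ everywhere locally. By Theorem \ref{PT} over $K$, it has a global lift $\psi$. By Lemma \ref{large}, we may take $\psi$ unramified outside $S_1$, and also unramified at the primes above $\ell_0$ that are unramified in $L^{P_V}/K$. Then $\psi$ factors through $G_{L_1/K}$. For any map $f$ on this group, we write $f^\natural$ for its composite with $\varphi'$.

The character $\eta=\psi'/\psi^\natural$ is unramified outside $S_1$ and the main primes, since $b_r$ and $b_r^*$ fix $L_1$. Put $\xi_i^\sigma=\eta({}^\sigma x_i)$. For inactive $\sigma$, we have $\xi^\sigma=0$ and $\eta({}^\sigma h)=0$. For active $\sigma$, we have $\xi_i^\sigma=\eta({}^\sigma y_i)$ at the main indices. By Theorem \ref{cocycle} (ii) and \eqref{const}, each $\xi^\sigma$ is constant on cables. Hence it has sum zero on each cable, and $\bar a\xi^\sigma=0$.

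Subtract from $\eta$ the corresponding conjugates of the characters $\eta_{\xi^\sigma}$, for $\sigma\in\Gamma$. We obtain a character $\eta_0$ that is unramified outside $S_1$ and agrees with $\eta$ above $S$ and at each ${}^\sigma y_i$. Therefore, for main $i$ and all $\sigma$,
\[\xi_i^\sigma=\eta_0({}^\sigma h)=\eta_0^\natural({}^\sigma x_i).\]
Thus $\eta-\eta_0^\natural$ is unramified everywhere and locally trivial above $S$, so it is zero.

We conclude that $\psi'=(\psi\eta_0)^\natural$. Hence $\psi\eta_0$ is surjective and cuts out an extension of $L^{P_V}$ of degree $p$. This extension is unramified outside $S$, and above $S$ it behaves like $\delta$. So it is unramified everywhere and split above $S_0$. This contradicts the choice of $S_0$.
\end{proof}

\begin{lemm}\label{key}
Let $W$ be a finite $R$-module. Let $\theta:\C_L\to W$ and $\theta':\C_{L'}\to W$ be $R$-linear maps that agree on $D$. Then, with sums over the degenerate indices:
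\begin{enumerate}
\item[(i)] if $\theta=0$, then $\nu_V\theta'=0$;
\item[(ii)] $\nu_V\theta'(\RR_r)+\nu_V\theta(c^3d_r)\in\nu_V\sum_{r'}\mathfrak J\,\theta(c^3d_{r'})$ for every degenerate $r$.
\end{enumerate}
\end{lemm}

\begin{proof}
Regard $\theta$ and $\theta'$ as Galois characters, and put $\delta_0=\theta\circ\varphi'-\theta'$ on $\G_{L'}$. It is locally trivial above $S_0$, and it is unramified outside the copies of the cables $A_r$. For $i$ in such a copy, we have $\delta_0(x_i)=\theta(c^3d_r)$.

Define $\delta=(1-g)\,\delta_0\circ\mathrm{Ver}$ on $\G_{L'^{P_V}}$, where $\mathrm{Ver}$ is the transfer. It corresponds to the inclusion of id\`ele class groups. The map $\delta$ is $P$-equivariant and restricts to $\nu_V\delta_0$ on $\G_{L'}$. A main prime ramified in $L'^{P_V}/K$ is fixed by $g$, so $\delta$ is locally trivial there.

Let $W_0$ be the $\Z_p$-span of the elements $z_{r,\sigma}=\nu_V\sigma\theta(c^3d_r)$, for $\sigma\in G$. Modulo $W_0$, the map $\delta$ satisfies the hypotheses of Lemma \ref{generation}. Hence it takes values in $W_0$. This proves (i).

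Modulo the radical of $\Z_p[P]$ times $W_0$, the element $z_{r,\sigma}$ depends only on the image of $\sigma$ in $\Gamma$. In this quotient, consider the map
\[x\longmapsto\delta(x)-\sum_r\sum_{\sigma\in\Gamma}\eta_r(\sigma^{-1}x\sigma)\,z_{r,\sigma}.\]
It is unramified at the auxiliary primes. For inactive $\sigma$, we have $z_{r,\sigma}=0$, because $c^3d_r\in(1-g)D$ and $\nu_V\sigma(1-g)=0$. By \eqref{eta}, the map therefore satisfies the hypotheses of Lemma \ref{generation}, and so it vanishes. Evaluate it at the product of the $y_i$ over the copies of $A_r^*$. There $\delta$ takes the value $-\nu_V\theta'(\RR_r)$, and the sum takes the value $z_{r,1}$ by \eqref{eta}. This proves (ii).
\end{proof}

\subsection{End of the proof}\label{sec-end}

\begin{proof}[Proof of Proposition \ref{exponent}]
Assume that $p^N>c^{14}$. We compute in $\overline\C=\C_{L'}/p^N\C_{L'}$. Let $X\subset\overline\C$ be the $R$-submodule generated by the $c^2e_r\RR_r$, for degenerate $r$. By \eqref{divisor}, the map $D\to\overline\C/X$ factors through a map $\theta$ on $\C_L$.

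Apply Lemma \ref{key} (ii) with $W=\overline\C/X$, for an index $r$ belonging to $V$, and multiply by $c^2e_V\nu_V^{-1}\in R$. We obtain
\[\theta\Big(c^5\sum_{r'}(e_Vv_{rr'}e_{r'})\,d_{r'}\Big)=0,\qquad v_{rr'}\equiv\delta_{rr'}\pmod{\mathfrak J}.\]
Only the indices $r'$ belonging to $V$ contribute. By \eqref{idem}, the matrix $(e_Vv_{rr'}e_V)$ is invertible over $\OO_V$. Multiplying by $c$ times its inverse, we get $c^6d_r\in X$ for all degenerate $r$.

On the other hand, \eqref{divisor} for $c\alpha_r$ gives
\[c^4e_r\RR_r=-c\lambda_rd_r=-c^3\cdot(c^{-8}\lambda_r)\cdot c^6d_r\in c^3X.\]
Hence $c^2X\subset c^3X$. It follows that $c^2X=0$, and that $c^8d_r=0$ in $\overline\C$ for degenerate $r$.

If $r$ is not degenerate, then \eqref{divisor} gives $c\lambda_rd_r=0$ in $\overline\C$. Multiplying by $c^{10}\lambda_r^{-1}\in R$, we get $c^{11}d_r=0$. Thus $c^{12}e_VD$ maps to zero in $\overline\C$. By Lemma \ref{key} (i), the element $\nu_V$ kills the cokernel of $D\to\C_{L'}$, and hence so does $c^2e_V$. Therefore $c^{14}e_V\C_{L'}\subset p^N\C_{L'}$. Multiplying by $ce_V$ and using $p^N>c^{14}$, we obtain $c^{15}e_V\C_{L'}=0$.

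The central idempotent of $V$ lies in $\MM e_V\MM$. Summing over $V$, we see that
\[c^{17}\big(s_{P_{j+1}}/|P_{j+1}|-s_{P_j}/|P_j|\big)\]
kills $\C_{L'}$. The operator $s_{P_j}$ factors through the $p$-class group of $L'^{P_j}=L^{P_j}$, and capitulation kernels are killed by $|P|$. The proposition follows with $c_j=c^{17}|P|^2$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec-proofA}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{approx}, and then Proposition \ref{exponent} for $j=0,1,\dots$ in turn. We obtain an integer $t$ such that, for all large $N$, there is an approximate solution $(L,\iota)$ of level $N$ with $p^t\C_L=0$.

If $\dv\alpha=p^N\mathfrak a$, then $p^t\mathfrak a$ is principal after tensoring with $\Z_p$. So $\alpha$ is a unit modulo $p^{N-t}$th powers. Hence $\iota$ induces an $R$-linear map $M\to\U_L/p^{N-t}\U_L$ that is injective modulo $p$.

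We lift it by the usual argument of Maranda. The obstruction to lifting it to $\U_L$ lies in $\mathrm{Ext}^1_R(M,\overline\U_L)$, which is killed by $w|G|$. Reducing the map modulo $pw$ multiplies the obstruction by $p^{N-t}/pw$. For large $N$, we therefore obtain an $R$-linear map $M\to\U_L$ that is injective modulo $p$. The two modules have the same rank and isomorphic torsion subgroups. Hence the map is surjective by Nakayama's lemma, and it is an isomorphism.

Finally, any finite list of solutions can be excluded by enlarging $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $M$ satisfies (M1) and (M3). Since $p\nmid|\Gamma|$, a $\Z_p[\Gamma]$-lattice is projective and is determined by its character. As $\U_K$ is torsion-free, (M2) follows from (M1). We apply Theorem \ref{A} with $\Sigma$ containing the $p$-adic places.

Conversely, let $L$ be a solution that is tame over $K$. Then $\U_L$ is torsion-free. Since $p$ is odd, the decomposition groups at infinity are conjugate to the $\Gamma_v$, which gives (M1).

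A class in $H^1(P,\OO_L^\times)$ has the form $g\mapsto g(\alpha)/\alpha$, where $(\alpha)$ is $P$-invariant. Suppose that it is trivial on cyclic subgroups. The inertia group $I\subset P$ of any prime is cyclic, so $\alpha\in\OO_L^\times\cdot(L^I)^\times$. Hence $|I|$ divides the valuation of $\alpha$ at this prime. It follows that $(\alpha)$ comes from an ideal of $K$. The $|P|$th power of this ideal is principal, and $p\nmid h_K$, so the ideal is principal. Thus the class is trivial, and (M3) holds.
\end{proof}

\section{Minkowski units and norms of units}\label{sec-app}

In this final section, we prove Theorems \ref{C} and \ref{D}. Both use the following supply of modules.

\begin{lemm}\label{induced}
Suppose that $\U_K\simeq(\Lambda\oplus\mu)/\Z_p(\lambda,\xi)$, where $\Lambda$ is a $\Z_p[\Gamma]$-lattice, $\mu$ is a finite $\Z_p[\Gamma]$-module, and $(\lambda,\xi)$ is $\Gamma$-invariant with $\lambda\ne0$. Then
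\[M=(\Ind_\Gamma^G\Lambda\oplus\mu)/\Z_p(s_P\lambda,\xi)\]
satisfies {\rm(M1)--(M3)}. If $\mu=0$, then $s_PM=M^P$.
\end{lemm}

\begin{proof}
Condition (M1) follows by inducing the Dirichlet--Herbrand isomorphism for $K$. The module $\Ind\Lambda=\bigoplus_{g\in P}g\Lambda$ is free over $\Z_p[P]$, and $H^1(P,\Z_p)=0$. Hence $M^P=(s_P\Lambda\oplus\mu)/\Z_p(s_P\lambda,\xi)\simeq\U_K$, with complement $\bigoplus_{g\ne1}g\Lambda$. This proves (M2) and the last claim.

The module $(g-1)\Ind\Lambda$ contains no non-zero $g$-invariant element. It therefore maps isomorphically onto $(g-1)M$, which is thus torsion-free. Finally, $\overline M$ is the quotient of $\Ind\Lambda$ by a trivial lattice of rank one. Hence $H^1(P,\overline M)\simeq H^2(P,\Z_p)\simeq\Hom(P,\Q_p/\Z_p)$, compatibly with restriction. This group is detected by cyclic subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
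For (ii), let $u\in\U_K$ generate $\overline\U_K$, and let $\mu$ be the torsion subgroup of $\U_K$. In additive notation,
\[\U_K\simeq(\Z_p[\Gamma]\oplus\mu)/\Z_p(s_\Gamma,-s_\Gamma u).\]
Lemma \ref{induced} gives a module $M$ with $\overline M\simeq\Z_p\otimes\mathcal A_G$, and Theorem \ref{A} applies. For (i), take $K=k$. At the primes different from $p$, lattices are determined by their characters, so there is nothing more to prove.

For (iii), take $k=\Q$ and $K=\Q(\sqrt{-1})$, so that $\U_K=0$. Apply Lemma \ref{induced} with $\Lambda=\Z_p$, $\lambda=1$ and $\mu=0$. We obtain solutions $L$ for which $\Z_\ell\otimes E_L$ is cyclic for every prime $\ell$, already as a $P$-module.

The elements that fail to generate $E_L$ as a $G$-module form a closed subscheme $Y$ of the affine space over $\Z$ attached to $E_L$. Let $\chi$ be an irreducible character that occurs in $E_L$, with multiplicity $m_\chi$. It is non-trivial, and $G$ is generated by the conjugates of complex conjugation. Hence $m_\chi<\chi(1)$ by (M1). The $\chi(1)\times m_\chi$ matrices of non-maximal rank have codimension $\chi(1)-m_\chi+1\ge2$. Thus the generic fibre of $Y$ has codimension at least $2$, and $Y$ misses an $\F_\ell$-point for every $\ell$. By Ekedahl's sieve \cite{Ekedahl}, these two conditions imply that some $u\in E_L$ avoids $Y$ modulo every prime. This unit generates $E_L$.
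\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In a non-trivial solvable group $G$, the Fitting subgroup is not contained in the Frattini subgroup. Hence $G=PG'$ for a normal subgroup $P$ of prime power order and a proper subgroup $G'$. By induction, $G$ is a quotient of an iterated semidirect product of groups of prime power order. Surjectivity of the norm on units passes to subextensions, so it suffices to treat such products.

We build the corresponding tower one step at a time. We require each field $K$ in the tower to have the following property for every prime $\ell$:
\begin{equation}\label{dagger}
\Z_\ell\otimes\OO_K^\times\simeq\Lambda/\Z_\ell\lambda\quad\text{for a lattice $\Lambda$ and a $G_{K/k}$-invariant $\lambda\ne0$.}
\end{equation}
This holds for $K=k$, since $\mu(k)$ is cyclic. Suppose that it holds for $K$, and that the next kernel $P$ is a $p$-group. By Lemma \ref{induced} with $\mu=0$ and Theorem \ref{A}, there is a solution $L$, split at the given places, with $\mu(L)=\mu(K)$ and $N_{L/K}\U_L=\U_K$. It satisfies \eqref{dagger} for $\ell=p$.

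For $\ell\ne p$, the module $\Z_\ell\otimes\OO_L^\times$ is the direct sum of $\Z_\ell\otimes\OO_K^\times$ and a lattice. So \eqref{dagger} persists, and the norm is surjective at $\ell$. Hence $N_{L/K}\OO_L^\times=\OO_K^\times$, and the first assertion follows by induction. Enlarging the set of split places gives infinitely many fields.

For the second assertion, take $k=\Q$ and require the infinite place to split. If $G$ is a $2$-group, the signature of a unit of norm $-1$ is an element of augmentation $1$ in the local ring $\F_2[G]$. It therefore generates $\F_2[G]$, and all signatures occur.
\end{proof}

\begin{rema}
Theorem \ref{A} controls the units only at the prime $p$ attached to the kernel. It does not give local Minkowski units for all solvable groups. Nor does it determine the isomorphism class of $E_L$ within its genus. In particular, we do not prove that the fields in Theorem \ref{C} (i) have a global Minkowski unit.
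\end{rema}

\end{document}
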